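\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\h}{\hbar}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\inter}{\mathrm{int}}
\newcommand{\exter}{\mathrm{ext}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sflow}{sf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Spectral flow near resonant energies]{The spectral flow of the scattering matrix near resonant energies: a short proof}
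\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakamura and Pushnitski showed that, in the semiclassical shape resonance
model, the spectral flow of the scattering matrix across a resonant energy
equals the multiplicity of that energy. We give a short proof for the same
class of short-range potentials. The flow is expressed as the increment of
the eigenvalue count of one compact self-adjoint operator, which is
exponentially close to a Birman--Schwinger operator of the well. No homotopy
argument and no high energy normalisation is needed. We also correct the
original statement in one borderline case, and show by an example that the
correction is necessary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The set-up}
Let
\[
H=H_0+V,\qquad H_0=-\h^2\Delta\quad\text{in }L^2(\R^d),\quad d\ge2,
\]
where $V(x)=O(\abs{x}^{-\rho})$ with $\rho>1$, and $\h>0$ is small. We are
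concerned with potentials which, at an energy $E_0>0$, have a well separated
from infinity by a barrier. Two simpler operators are attached to such a
potential. Filling in the well gives a non-trapping operator $H^\exter$.
Raising the potential outside the barrier gives an operator $H^\inter$ with
discrete spectrum near $E_0$; its eigenvalues are the \emph{resonant
energies}. Under analyticity assumptions they approximate the shape
resonances of $H$, see \cite{CDKS,HS}.

We write $S(E)$ and $S^\exter(E)$ for the scattering matrices of the pairs
$H,H_0$ and $H^\exter,H_0$. These are unitary operators in
$L^2(\mathbb S^{d-1})$ which differ from the identity by compact operators.

\subsection{The Breit--Wigner effect}
For $\rho>d$ the total scattering phase is defined, and it increases rapidly
by $2\pi m$ as $E$ passes a resonant energy of multiplicity $m$; see
\cite{GMR,Na}. Nakamura and Pushnitski \cite[Theorem~2.4]{NP} found a form of
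this effect that holds for all $\rho>1$. On an exponentially short interval
around the resonant energy, the net number of eigenvalues of $S(E)$ passing
anti-clockwise through a point $e^{i\theta}$ is $m$, provided $e^{i\theta}$
is not too close to the spectrum of $S^\exter$.

Their proof, the only one we know of, follows the scattering matrices from
infinite energy down to $E$. It combines a formula of Pushnitski \cite{P1}
for the resulting counting function, a perturbation theory for products of
unitary paths based on homotopies, and a H\"older estimate for $S^\exter$
extracted from Mourre theory.

Here the first two ingredients are replaced by one elementary lemma, applied
on the short energy interval itself, and the third by a dilation. Apart from
textbook spectral and scattering theory, the only result we quote in the
proof is the non-trapping resolvent estimate of Robert and Tamura, which is
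also an input in \cite{NP}.

\section{Main result}

\subsection{Assumptions}
The hypotheses are those of \cite{NP}. Put $\jap{x}=(1+\abs{x}^2)^{1/2}$. Let
$\cG^\exter(E)$ be the unbounded component of $\{V<E\}$, and let
$\cG^\inter(E)$ be the rest of this set.

\begin{ass}
$V$ is smooth and real, and there is $\rho>1$ such that
$\abs{\partial^\nu V(x)}\le C_\nu\jap{x}^{-\rho-\abs{\nu}}$ for all
multi-indices $\nu$.
\end{ass}

\begin{ass}
The set $\cG^\inter(E_0)$ is non-empty. For $E$ near $E_0$, the trajectories
of the Hamiltonian $\abs{\xi}^2+V(x)$ with energy $E$ that start in
$\cG^\exter(E)$ go to infinity as $t\to\pm\infty$, uniformly for bounded
initial positions.
\end{ass}

\subsection{The Hamiltonians $H^\inter$ and $H^\exter$}\label{sec:ham}
Take bounded open sets and a number $E_*>E_0$ with
\[
\cG^\inter(E_0)\Subset\Omega_1\Subset\Omega_2\Subset\R^d\setminus\cG^\exter(E_0),
\qquad \inf_{\Omega_2\setminus\Omega_1}V>E_*.
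\]
Set $H^\exter=H_0+V^\exter$ and $H^\inter=H_0+V^\inter$, with smooth bounded
potentials such that
\begin{align*}
V^\exter&=V\ \text{ outside }\Omega_1, & V^\exter&\ge\max(V,E_*)\ \text{ in }\Omega_1,\\
V^\inter&=V\ \text{ in }\Omega_2, & V^\inter&\ge E_*\ \text{ outside }\Omega_2.
\end{align*}
As in \cite[Section~1.1]{NP}, $V^\exter$ is taken to be globally non-trapping
at energies near $E_0$. The dynamical part of Assumption~B enters only
through this property. The function $V_0=V^\exter-V$ satisfies
\begin{equation}\label{eq:V0}
V_0\ge0,\qquad V_0=0\ \text{ outside }\Omega_1,\qquad V^\inter+V_0\ge E_*.
\end{equation}
Let $N(X;A)$ be the rank of the spectral projection of a self-adjoint
operator $A$ on a set $X$. We put
\[
\cN(E)=N((-\infty,E];H^\inter),
\]
which is finite for $E<E_*$.

\subsection{Main result}
We use the definition of spectral flow from \cite[Section~3.3]{NP}. Let
$W(t)$, $t\in[a,b]$, be a norm continuous unitary family with $W(t)-I$
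compact. For $0<\theta<\theta'<2\pi$, let $N(e^{i\theta},e^{i\theta'};W)$
count, with multiplicity, the eigenvalues $e^{i\varphi}$ of $W$ with
$\theta\le\varphi<\theta'$. If $e^{i\theta'}\notin\sigma(W(t))$ for all $t$,
then
\begin{equation}\label{eq:sf}
\sflow(e^{i\theta};\{W(t)\}_{t\in[a,b]})
=N(e^{i\theta},e^{i\theta'};W(b))-N(e^{i\theta},e^{i\theta'};W(a)).
\end{equation}
In general one divides $[a,b]$ into intervals on which such a $\theta'$
exists, and adds the results. The sum does not depend on these choices.

Fix any $\alpha$ and $\beta$ with
\begin{equation}\label{eq:alpha}
0<\beta<\alpha<\tfrac13\sqrt{E_*-E_0}\,\dist(\Omega_1,\R^d\setminus\Omega_2),
\qquad\text{and put}\quad \e=e^{-\alpha/\h}.
\end{equation}

\begin{thm}\label{thm:main}
Under Assumptions A and B there are $\delta,\h_0>0$ such that the following
holds for $\h<\h_0$. Let $E_\res\in(E_0-\delta,E_0+\delta)$ be an eigenvalue
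of $H^\inter$ of multiplicity $m$, let $\theta\in(0,2\pi)$, and suppose that
\begin{gather}
[E_\res-\e,E_\res+\e]\cap\sigma(H^\inter)=\{E_\res\},\label{eq:isol}\\
\dist\bigl(e^{i\theta},\sigma(S^\exter(E_\res))\bigr)>e^{-\beta/\h}.\label{eq:theta}
\end{gather}
Then
\begin{equation}\label{eq:main}
\sflow\bigl(e^{i\theta};\{S(E)\}_{E\in[E_\res-r,E_\res+r]}\bigr)=m
\end{equation}
for every $r\in(\e^2,\e-\e^2]$. The same is true for $r=\e$, unless
$H^\inter$ has an eigenvalue $E$ with $\e<\abs{E-E_\res}\le\e+\e^2$.
\end{thm}

\begin{rem}
Theorem~2.4 of \cite{NP} asserts \eqref{eq:main} for $r=\e$, with some
unspecified $\alpha,\beta$ and without the final exception. Its proof,
however, applies \cite[Corollary~3.2]{NP} at the energies $E_\res\pm\e$. This
requires
\[
\dist(E_\res\pm\e,\sigma(H^\inter))>\e/2,
\]
which does not follow from \eqref{eq:isol}. Once this requirement is added,
the result of \cite{NP} is contained in Theorem~\ref{thm:main}, where $\e/2$
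is relaxed to $\e^2$. Without some such requirement the assertion is false,
whatever $\alpha,\beta,\delta$ are chosen. We show this in
Appendix~\ref{app}, which plays no part in the proof of
Theorem~\ref{thm:main}.
\end{rem}

We deduce Theorem~\ref{thm:main} from the next two statements. The first one
makes no assumption on the spacing of the resonant energies.

\begin{thm}\label{thm:count}
There are $\delta,\h_0>0$ such that the following holds for $\h<\h_0$. If
$[a,b]\subset[E_0-\delta,E_0+\delta]$, $\theta\in(0,2\pi)$ and
\begin{equation}\label{eq:gap}
\dist\bigl(e^{i\theta},\sigma(S^\exter(E))\bigr)\ge\e\quad\text{for all }E\in[a,b],
\end{equation}
then
\begin{equation}\label{eq:count}
\begin{split}
\cN(b-\e^2)-\cN(a+\e^2)&\le\sflow\bigl(e^{i\theta};\{S(E)\}_{E\in[a,b]}\bigr)\\
&\le\cN(b+\e^2)-\cN(a-\e^2).
\end{split}
\end{equation}
\end{thm}

\begin{prop}\label{prop:lip}
For $E,E'$ in a fixed neighbourhood of $E_0$ and for small $\h$,
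\[
\norm{S^\exter(E)-S^\exter(E')}\le C\h^{-1}\abs{E-E'}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decrease $\delta$ so that both statements apply on
$[E_0-2\delta,E_0+2\delta]$. For $\abs{E-E_\res}\le\e$, unitarity,
\eqref{eq:theta} and Proposition~\ref{prop:lip} give
\[
\dist\bigl(e^{i\theta},\sigma(S^\exter(E))\bigr)\ge e^{-\beta/\h}-C\h^{-1}\e\ge\e
\]
for small $\h$, because $\beta<\alpha$. So \eqref{eq:count} holds with
$a=E_\res-r$ and $b=E_\res+r$. In each case listed in the theorem, $r>\e^2$
and $E_\res$ is the only eigenvalue of $H^\inter$ in $[a-\e^2,b+\e^2]$. Hence
both bounds in \eqref{eq:count} equal $m$.
\end{proof}

\subsection{Method of proof}
In Section~\ref{sec:scat} we write
\[
S=S^\exter\bigl(I+2iZ(I-T)^{-1}Z^*\bigr),\qquad Z^*Z=\Im T,
\]
where $T=\sqrt{V_0}\,(H^\exter-E-i0)^{-1}\sqrt{V_0}$. If all these operators
were numbers, with $S^\exter=e^{i\chi}$, the equation $S=e^{i\theta}$ would
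read
\[
\Re T+\cot\bigl((\theta-\chi)/2\bigr)\Im T=1.
\]
In Section~\ref{sec:flow} we show that an operator version $M$ of the left
hand side computes the spectral flow of $S$. The cotangent becomes a Cayley
transform of $S^\exter$. Keeping $S^\exter$ inside $M$ is what removes the
need to treat the two factors of $S$ separately. In Section~\ref{sec:proof}
we show that $M$ is exponentially close to a Birman--Schwinger operator of
$H^\inter$.

Several ideas are borrowed. For the trivial background $S^\exter=I$, the
operator $M$ and the first two steps of the proof of Lemma~\ref{lem:flow} are
due to Pushnitski \cite[Lemmas~5.1 and~5.3]{P1}; see also \cite{P2} and the
earlier papers \cite{Kato,SY}. The comparison of $T$ with a Birman--Schwinger
operator is taken from \cite[Lemmas~5.3 and~5.4]{NP}; we prove it below by
Agmon's method \cite{Ag}. Exchanging a variation of the energy for a dilation
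of the potential is a familiar device in the theory of time delay
\cite{Nar,Je}.

\section{The stationary representation}\label{sec:scat}

\subsection{Scattering theory}
We recall the standard facts of short-range scattering
\cite[Chapter~6]{Ya}. Put $s=\rho/2>1/2$ and
$L^2_{\pm s}=\jap{x}^{\mp s}L^2(\R^d)$. Let $v$ be a real potential with
$\abs{v}\le C\jap{x}^{-\rho}$, and let $R_v(z)=(H_0+v-z)^{-1}$. For every
$E>0$, the limits $R_v(E\pm i0)\colon L^2_s\to L^2_{-s}$ exist in norm. They
are compact and norm continuous in $E$, and so is the operator
\[
\F_E\colon L^2_s\to L^2(\mathbb S^{d-1}),\qquad
(\F_Ef)(\omega)=2^{-1/2}\h^{-d/2}E^{(d-2)/4}\hat f(\sqrt E\,\omega/\h).
\]
At a fixed energy we write $R_v=R_v(E+i0)$ and $\F=\F_E$. One has
$\Im R_0=\pi\F^*\F$. The scattering matrix of the pair $H_0+v,H_0$ is the
unitary operator
\begin{equation}\label{eq:stat}
S_v=I-2\pi i\,\F v\,\Gamma_v^*,\qquad\text{where}\quad\Gamma_v=\F(I-vR_v^*).
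\end{equation}

The semiclassical input is the following estimate.

\begin{prop}[\cite{RT,GM}]\label{prop:RT}
Let $v$ satisfy Assumption~A and be non-trapping at all energies of a compact
interval in $(0,\infty)$. Then, for $E$ in this interval and for small $\h$,
\[
\norm{\jap{x}^{-s}R_v(E+i0)\jap{x}^{-s}}\le C\h^{-1}.
\]
\end{prop}

\subsection{Comparing two potentials}
The next identities are classical; \eqref{eq:two} is the two-potential
formula. We include their short proofs.

\begin{lem}
For two potentials $u,v$ as above,
\begin{align}
\Im R_v&=\pi\Gamma_v^*\Gamma_v,\label{eq:im}\\
\Gamma_v^*&=(I+R_v(u-v))\Gamma_u^*,\label{eq:gamma}\\
S_u-S_v&=-2\pi i\,S_v\Gamma_v(u-v)\Gamma_u^*.\label{eq:two}
\end{align}
\end{lem}

\begin{proof}
Since $R_v(z)=(I-R_v(z)v)R_0(z)$, we have
\[
\Im R_v(z)=(\Im z)R_v(z)R_v(z)^*=(I-R_v(z)v)\bigl(\Im R_0(z)\bigr)(I-vR_v(z)^*).
\]
Letting $z\to E+i0$ gives \eqref{eq:im}. The resolvent identity yields
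$(I+R_v(u-v))(I-R_uu)=I-R_vv$, and \eqref{eq:gamma} follows. By
\eqref{eq:stat} and \eqref{eq:im},
\[
S_v\Gamma_v=\Gamma_v-\F v(R_v-R_v^*)=\F(I-vR_v).
\]
Together with \eqref{eq:gamma}, this gives
\[
S_v\Gamma_v(u-v)\Gamma_u^*=\F(u-v)\Gamma_u^*-\F v(\Gamma_v^*-\Gamma_u^*)
=\F u\Gamma_u^*-\F v\Gamma_v^*,
\]
which is \eqref{eq:two}.
\end{proof}

Now take $u=V$ and $v=V^\exter$, so that $u-v=-G^2$ with $G=\sqrt{V_0}$.
Define
\[
T(E)=GR_v(E+i0)G,\qquad Z(E)=\sqrt\pi\,\Gamma_v(E)G.
\]
These operators are compact and norm continuous in $E$. By the resolvent
identity, $I-T$ has the inverse $I+GR_uG$. By \eqref{eq:gamma},
$G\Gamma_v^*=(I-T)G\Gamma_u^*$. Therefore \eqref{eq:two} and \eqref{eq:im}
become
\begin{equation}\label{eq:factor}
S=S^\exter\bigl(I+2iZ(I-T)^{-1}Z^*\bigr),\qquad\Im T=Z^*Z.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:lip}}
Let $v=V^\exter$, $\lambda=(E'/E)^{1/2}$ and $u(x)=\lambda^2v(\lambda x)$.
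The unitary dilation $Df(x)=\lambda^{d/2}f(\lambda x)$ satisfies
\[
H_0+u=\lambda^2D(H_0+v)D^{-1},\qquad\F_{E'}D=\lambda^{-1}\F_E.
\]
Substituting in \eqref{eq:stat}, we find
\[
\Gamma_u(E')=\lambda^{-1}\Gamma_v(E)D^{-1},\qquad S_u(E')=S_v(E).
\]
By \eqref{eq:im} and Proposition~\ref{prop:RT},
$\norm{\Gamma_v\jap{x}^{-s}}\le C\h^{-1/2}$ at energies near $E_0$. The same
bound holds for $\Gamma_u(E')$, because $D^{-1}$ is uniformly bounded on
$L^2_s$ for $\lambda$ near $1$. Assumption~A gives
$\abs{u-v}\le C\abs{E-E'}\jap{x}^{-2s}$. Now \eqref{eq:two} at the energy
$E'$ shows that
\[
\norm{S_v(E)-S_v(E')}=\norm{S_u(E')-S_v(E')}\le C\h^{-1}\abs{E-E'}.\qed
\]

\section{A counting formula for spectral flow}\label{sec:flow}

In this section the underlying Hilbert spaces are arbitrary.

\begin{lem}\label{lem:flow}
Let $S,U,T,Z$ be norm continuous operator functions of $t\in[a,b]$. Suppose
that $S$ and $U$ are unitary, that $S-I$, $T$ and $Z$ are compact, that $I-T$
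is invertible, and that
\[
S=U\bigl(I+2iZ(I-T)^{-1}Z^*\bigr),\qquad\Im T=Z^*Z.
\]
Let $\theta\in(0,2\pi)$ satisfy $e^{i\theta}\notin\sigma(U(t))$ for all $t$,
and set
\[
M(\theta,t)=\Re T+Z^*Q(\theta)Z,\qquad
Q(\theta)=i(e^{i\theta}+U)(e^{i\theta}-U)^{-1}.
\]
Then $M(\theta,t)$ is compact and self-adjoint, and
\[
\sflow(e^{i\theta};\{S(t)\}_{t\in[a,b]})
=N([1,\infty);M(\theta,b))-N([1,\infty);M(\theta,a)).
\]
\end{lem}

\begin{proof}
Choose $\theta_1\in(\theta,2\pi)$ so that $e^{i\varphi}\notin\sigma(U(t))$
for all $\varphi\in J=[\theta,\theta_1]$ and all $t$.

1) Let $\varphi\in J$ and $w=e^{i\varphi}$. Put
\[
X=(I-T)^{-1}Z^*,\qquad Y=2i(w-U)^{-1}UZ.
\]
Since $Q(\varphi)=i+2i(w-U)^{-1}U$ and $Z^*Z=\Im T$, we have $M=T+Z^*Y$.
Therefore
\[
w-S=(w-U)(I-YX),\qquad I-M=(I-T)(I-XY).
\]
The kernels of $I-XY$ and $I-YX$ have equal dimensions, so
\begin{equation}\label{eq:ker}
\dim\Ker(S(t)-e^{i\varphi})=\dim\Ker(M(\varphi,t)-I).
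\end{equation}

2) The operator $Q(\varphi)$ is obtained by applying to $U$ the function
$e^{i\chi}\mapsto\cot((\varphi-\chi)/2)$. Hence $Q$ and $M$ are self-adjoint
and non-increasing in $\varphi\in J$. Let
$\lambda_1(\varphi,t)\ge\lambda_2(\varphi,t)\ge\cdots$ be the positive
eigenvalues of the compact operator $M(\varphi,t)$, followed by zeros if
there are finitely many. By the min-max principle, each $\lambda_j$ is
continuous in $(\varphi,t)$ and non-increasing in $\varphi$.

For fixed $t$, the function $\lambda_j$ takes the value $1$ at most once.
Otherwise it would equal $1$ on an interval, and by \eqref{eq:ker} a whole
arc would consist of eigenvalues of $S(t)$, although $S(t)-I$ is compact.
Thus, for $\theta'\in(\theta,\theta_1]$, the function $\lambda_j$ takes the
value $1$ in $[\theta,\theta')$ exactly when
$\lambda_j(\theta,t)\ge1>\lambda_j(\theta',t)$. Write
$n(\varphi,t)=N([1,\infty);M(\varphi,t))$. Summing over $j$ and using
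\eqref{eq:ker}, we get
\begin{equation}\label{eq:arc}
N(e^{i\theta},e^{i\theta'};S(t))=n(\theta,t)-n(\theta',t).
\end{equation}

3) Divide $[a,b]$ into finitely many closed intervals, on each of which
$e^{i\theta'}\notin\sigma(S(t))$ for some fixed
$\theta'\in(\theta,\theta_1]$. On such an interval no $\lambda_j(\theta',t)$
equals $1$, by \eqref{eq:ker}, and so $n(\theta',t)$ is constant. By
\eqref{eq:sf} and \eqref{eq:arc}, the spectral flow over this interval is the
increment of $n(\theta,t)$. Adding the increments proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:count}}\label{sec:proof}

\subsection{The tunnelling estimate}
By \eqref{eq:alpha}, we can choose $c,\delta>0$ such that
\[
E_0+c^2+2\delta\le E_*,\qquad
\kappa:=c\,\dist(\Omega_1,\R^d\setminus\Omega_2)>3\alpha,
\]
and such that Proposition~\ref{prop:RT} applies to $V^\exter$ on
$[E_0-\delta,E_0+\delta]$. For $E$ in this interval, \eqref{eq:V0} gives
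$V^\inter+V_0-E\ge c^2+\delta$. We may therefore define the compact
self-adjoint operator
\[
K(E)=G(H^\inter+V_0-E)^{-1}G.
\]

\begin{lem}\label{lem:tunnel}
For $\abs{E-E_0}\le\delta$ and small $\h$, one has
$\norm{T(E)-K(E)}\le C\h^{-1}e^{-\kappa/\h}$.
\end{lem}

\begin{proof}
1) Let $f\in L^2$ and $\psi=(H^\inter+V_0-E)^{-1}Gf$. Put
$\Phi(x)=c\,\dist(x,\Omega_1)$, $\Phi_k=\min(\Phi,k)$ and
$\psi_k=e^{\Phi_k/\h}\psi$. Integration by parts gives
\begin{equation}\label{eq:agmon}
\Re(Gf,e^{2\Phi_k/\h}\psi)
=\norm{\h\nabla\psi_k}^2+\int(V^\inter+V_0-E-\abs{\nabla\Phi_k}^2)\abs{\psi_k}^2\,dx.
\end{equation}
The right hand side is at least $\delta\norm{\psi_k}^2$. The left hand side
equals $\Re(Gf,\psi_k)$, as $\Phi_k=0$ on the support of $G$. Letting
$k\to\infty$, we obtain
\begin{equation}\label{eq:decay}
\norm{e^{\Phi/\h}\psi}\le\delta^{-1}\norm{G}\,\norm{f}.
\end{equation}

2) We have $(H^\exter-E)\psi=Gf+(V-V^\inter)\psi$. By \eqref{eq:decay}, both
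this function and $\psi$ lie in $L^2_s$. Hence, with $v=V^\exter$, letting
$z\to E+i0$ in $\psi=R_v(z)(H^\exter-z)\psi$ gives
$\psi=R_v(H^\exter-E)\psi$. Multiplying by $G$, we get
\[
(K-T)f=GR_v(V-V^\inter)\psi.
\]
The bounded function $V-V^\inter$ vanishes in $\Omega_2$, and
$\Phi\ge\kappa$ outside $\Omega_2$. So for $\h\le1$,
\[
\jap{x}^s\abs{V-V^\inter}\le Ce^{(\Phi-\kappa)/\h}.
\]
The lemma now follows from \eqref{eq:decay} and Proposition~\ref{prop:RT}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}
By \eqref{eq:factor} and \eqref{eq:gap}, Lemma~\ref{lem:flow} applies with
$t=E$ and $U=S^\exter$. Thus it is enough to show that
\begin{equation}\label{eq:key}
\cN(E-\e^2)\le N([1,\infty);M(\theta,E))\le\cN(E+\e^2),\qquad E\in[a,b].
\end{equation}
By \eqref{eq:gap}, $\norm{Q(\theta)}\le2/\e$. Since $K$ is self-adjoint,
$\norm{Z}^2=\norm{\Im T}\le\norm{T-K}$. Therefore, by Lemma~\ref{lem:tunnel},
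\[
\norm{M-K}\le(1+2/\e)\norm{T-K}\le\gamma,\qquad
\gamma:=C\h^{-1}e^{-(\kappa-\alpha)/\h}=o(\e^2).
\]
The min-max principle gives
\[
N([1+\gamma,\infty);K)\le N([1,\infty);M)\le N([1-\gamma,\infty);K).
\]
By the Birman--Schwinger principle, for $\tau>0$,
\[
N([\tau,\infty);K(E))=N\bigl((-\infty,E];H^\inter+(1-\tau^{-1})V_0\bigr).
\]
For $\tau=1\pm\gamma$ and small $\h$, the perturbation $(1-\tau^{-1})V_0$ has
norm at most $\e^2$. The last number therefore lies between $\cN(E-\e^2)$ and
$\cN(E+\e^2)$, and \eqref{eq:key} follows. \qed

\appendix

\section{The exception in Theorem~\ref{thm:main} is necessary}\label{app}

The reason for the exception is that a resonant energy just outside the
interval may produce its crossing just inside. The following example makes
this precise.

\begin{prop}
For $d=2$ there are $V,V^\exter,V^\inter$ as in Section~\ref{sec:ham} with
the following property. For any $\alpha,\beta>0$ and $\e=e^{-\alpha/\h}$,
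there are $\theta$, a sequence $\h_j\to0$, and simple eigenvalues
$E_\res(\h_j)\to E_0$ of $H^\inter$ satisfying \eqref{eq:isol} and
\eqref{eq:theta}, such that the spectral flow in \eqref{eq:main} with $r=\e$
equals $0$ or $2$.
\end{prop}

\begin{proof}
1) Let $E_0=1$, $E_*=2$, let $L$ be large, and take $p\in\R^2$ with
$\abs{p}=3L$. Denoting discs by $B(\cdot,\cdot)$, put
\[
\Omega_1=B(0,2)\cup B(p,2),\quad\Omega_2=B(0,3)\cup B(p,3),\quad
\widetilde\Omega_2=B(0,5L).
\]
Choose $0\le V\in C_0^\infty(\R^2)$ such that
\[
V=x_1^2+2x_2^2\ \text{ in }B(0,L),\qquad V=1+\abs{x-p}^2\ \text{ in }B(p,L),
\]
and $V\ge4$ in $\widetilde\Omega_2\setminus\Omega_1$. Outside
$\widetilde\Omega_2$, let $V$ be radial, with negative radial derivative
wherever $V>0$. Fix any $V^\exter$ as in Section~\ref{sec:ham}. It is
non-trapping near $E_0$, since $x\cdot\xi$ grows along exterior trajectories
at a rate bounded away from zero.

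Let $\widetilde V^\inter$ be smooth and bounded, equal to $V$ in
$\widetilde\Omega_2$ and at least $3$ elsewhere. Fix a non-zero smooth
function $W$ of $x-p$, independent of $L$, with $0\le W\le1$ and support in
$3<\abs{x-p}<4$. Set $V^\inter=\widetilde V^\inter-W$. Both
$(\Omega_2,V^\inter)$ and $(\widetilde\Omega_2,\widetilde V^\inter)$ are
admissible in Section~\ref{sec:ham}.

2) We use the standard decoupling of wells, cf.\ \cite{HS2}. Suppose that two
potentials are at least $3$ outside a bounded set and agree in its
$\ell$-neighbourhood. Then their $n$-th eigenvalues, if below $2$, differ by
$O(e^{-c_0\ell/\h})$ with an absolute constant $c_0>0$. Indeed, by Agmon's
identity, as in \eqref{eq:agmon}, the $O(\h^{-2})$ eigenfunctions concerned
and their gradients decay exponentially away from the set. After a cut-off
they serve as trial functions for the other operator. The same argument
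compares a double well with the direct sum of two single wells.

Consequently, up to errors $O(e^{-c_0(L-2)/\h})$, the eigenvalues of
$\widetilde H^\inter=H_0+\widetilde V^\inter$ near $1$ are those of two
harmonic oscillators:
\[
\h(2j+1)+\sqrt2\,\h(2k+1)\quad(j,k\ge0),\qquad\text{and}\qquad
1+2\h,\ 1+4\h,\ 1+4\h,\dots
\]
For $H^\inter$ the second oscillator is perturbed by $-W$. By decoupling with
$\ell=1$, this moves its eigenvalues near $1$ by $O(e^{-c_0/\h})$. The lowest
one becomes
\[
\mu=1+2\h-\eta,
\]
where $\eta=\eta(\h)$ is continuous and independent of $L$. The unperturbed
Gaussian ground state, used as a trial function, shows that
$\eta\ge e^{-16/\h}$ for small $\h$.

Now fix $L$ so large that the errors $O(e^{-c_0(L-2)/\h})$ are $o(\eta)$ and
that Theorem~\ref{thm:count} holds for $\widetilde H^\inter$ with the
exponent $9$ in place of $\alpha$. The energy shifts in \eqref{eq:count} are
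then $e^{-18/\h}=o(\eta)$.

3) Let $\alpha,\beta>0$ be given, and put $\Lambda=\h(2j+1+\sqrt2)$. For
large $j$, the intermediate value theorem gives $\h=\h_j\in(1/(4j),1/j)$ with
\[
\Lambda=\mu+\e+\eta/2.
\]
Since $\abs{k+\sqrt2\,l}\ge(\abs{k}+\sqrt2\,\abs{l})^{-1}$ for integers
$(k,l)\ne(0,0)$, the remaining oscillator eigenvalues are at least a constant
times $\h^2$ away from $\Lambda$ and $\mu$. Thus $H^\inter$ has simple
eigenvalues $\Lambda+o(\eta)$ and $\mu+o(\eta)$, and each of them satisfies
\eqref{eq:isol}. The corresponding eigenvalues of $\widetilde H^\inter$ are
$\Lambda+o(\eta)$ and $\mu+\eta+o(\eta)$.

If $\e\ge\eta/2$, take $E_\res=\Lambda+o(\eta)$; then
$[E_\res-\e,E_\res+\e]$ contains both of these eigenvalues of
$\widetilde H^\inter$. If $\e<\eta/2$, take $E_\res=\mu+o(\eta)$; then it
contains neither. In both cases the endpoints are at distance at least
$\eta/2-o(\eta)$ from $\sigma(\widetilde H^\inter)$.

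4) Since $V^\exter$ has compact support, the Hilbert--Schmidt norm of
$\F V^\exter\jap{x}^s$ is $O(\h^{-1})$. By \eqref{eq:stat}, \eqref{eq:im} and
Proposition~\ref{prop:RT}, that of $S^\exter(E_\res)-I$ is $O(\h^{-3/2})$. So
$S^\exter(E_\res)$ has $O(\h^{-3})$ eigenvalues in the left half-plane. The
set of $\theta\in[2\pi/3,4\pi/3]$ for which $e^{i\theta}$ is within $\h_j^5$
of its spectrum has measure $O(j^{-2})$. By the Borel--Cantelli lemma, some
$\theta$ avoids these sets for all large $j$.

This $\theta$ satisfies \eqref{eq:theta}. By Proposition~\ref{prop:lip}, it
also satisfies \eqref{eq:gap} on $[E_\res-\e,E_\res+\e]$, with $e^{-9/\h}$ on
the right. Theorem~\ref{thm:count}, applied to $\widetilde H^\inter$, shows
that the spectral flow is $2$ in the first case and $0$ in the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} Agmon, S.:
\emph{Lectures on exponential decay of solutions of second-order elliptic equations.}
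Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{CDKS} Combes, J.-M., Duclos, P., Klein, M., Seiler, R.:
\emph{The shape resonance.}
Comm. Math. Phys. {\bf 110} (1987), 215--236.

\bibitem{GM} G\'erard, C., Martinez, A.:
\emph{Principe d'absorption limite pour des op\'erateurs de Schr\"odinger \`a longue port\'ee.}
C. R. Acad. Sci. Paris {\bf 306} (1988), 121--123.

\bibitem{GMR} G\'erard, C., Martinez, A., Robert, D.:
\emph{Breit--Wigner formulas for the scattering phase and the total scattering cross-section in the semi-classical limit.}
Comm. Math. Phys. {\bf 121} (1989), 323--336.

\bibitem{HS2} Helffer, B., Sj\"ostrand, J.:
\emph{Multiple wells in the semi-classical limit I.}
Comm. Partial Differential Equations {\bf 9} (1984), 337--408.

\bibitem{HS} Helffer, B., Sj\"ostrand, J.:
\emph{R\'esonances en limite semi-classique.}
M\'em. Soc. Math. France (N.S.) {\bf 24--25} (1986).

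\bibitem{Je} Jensen, A.:
\emph{Time-delay in potential scattering theory. Some ``geometric'' results.}
Comm. Math. Phys. {\bf 82} (1981), 435--456.

\bibitem{Kato} Kato, T.:
\emph{Monotonicity theorems in scattering theory.}
Hadronic J. {\bf 1} (1978), 134--154.

\bibitem{Na} Nakamura, S.:
\emph{Spectral shift function for trapping energies in the semiclassical limit.}
Comm. Math. Phys. {\bf 208} (1999), 173--193.

\bibitem{NP} Nakamura, S., Pushnitski, A.:
\emph{The spectrum of the scattering matrix near resonant energies in the semiclassical limit.}
Trans. Amer. Math. Soc. {\bf 366} (2014), 1725--1747.
Statements and numbering are quoted from arXiv:1202.4702.

\bibitem{Nar} Narnhofer, H.:
\emph{Another definition for time delay.}
Phys. Rev. D {\bf 22} (1980), 2387--2390.

\bibitem{P1} Pushnitski, A.:
\emph{The spectral shift function and the invariance principle.}
J. Funct. Anal. {\bf 183} (2001), 269--320.

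\bibitem{P2} Pushnitski, A.:
\emph{The Birman--Schwinger principle on the essential spectrum.}
J. Funct. Anal. {\bf 261} (2011), 2053--2081.

\bibitem{RT} Robert, D., Tamura, H.:
\emph{Semiclassical estimates for resolvents and asymptotics for total scattering cross-sections.}
Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 46} (1987), 415--442.

\bibitem{SY} Sobolev, A. V., Yafaev, D. R.:
\emph{On the quasiclassical limit of the total scattering cross section in nonrelativistic quantum mechanics.}
Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 44} (1986), 195--210.

\bibitem{Ya} Yafaev, D. R.:
\emph{Mathematical scattering theory. Analytic theory.}
Mathematical Surveys and Monographs 158, Amer. Math. Soc., 2010.

\end{thebibliography}
\end{document}
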